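\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\Leb}{\mathcal L^2}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Packing planar sets by rigid motions]{Packing planar sets by rigid motions beyond the spherical average threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

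\begin{abstract}
For a Borel set $E\subset\R^2$ and a Borel set $\Theta$ of rigid motions, let $\Theta(E)=\bigcup_{\theta\in\Theta}\theta(E)$. We prove that $\Theta(E)$ has positive Lebesgue measure if $\dH E>1$ and
\[
\dH\Theta>2+\tfrac25(2-\dH E).
\]
The previous constant was $1/2$, and we show that it cannot be less than $1/3$. The bounds for the Hausdorff dimension of $\Theta(E)$ and for the Fourier dimension of a union of rotated copies improve in the same way. For $\dH E\le1$ we show that the known threshold is sharp. Hence the critical dimension of $\Theta$ jumps at $\dH E=1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec_1}
\subsection{Packing problem in the plane}
Let $E(2)=O(2)\times\R^2$ be the group of rigid motions, where $\theta=(g,z)$ acts by $\theta(x)=gx+z$. For $E\subset\R^2$, $\Theta\subset E(2)$ and $G\subset O(2)$, put
\[
\Theta(E)=\{\theta(x):\theta\in\Theta,\ x\in E\},\qquad GE=\{gx:g\in G,\ x\in E\},
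\]
and write $\Theta(x)=\Theta(\{x\})$. The packing problem asks which dimensions of $E$ and $\Theta$ force $\Leb(\Theta(E))>0$.

For particular shapes the answer is classical. A union of circles has positive area once the centres have dimension greater than one (Wolff \cite{Wolff00}), and so does a union of a family of lines of dimension greater than one (D.~Oberlin \cite{Oberlin07}). Arbitrary Borel sets $E$ were considered by Iosevich, Mattila, Palsson, M.-Q.~Pham, T.~Pham, Senger and Shen \cite{IMP}. Their theorem on rigid motions treats product sets $\Theta=G\times Z$, and they conjectured that the product structure is not needed. This was recently proved by Cheong, Pham and Shen \cite{CPS}.

Both papers work in $\R^d$ and use the decay of $L^2$ spherical averages of Fourier transforms of measures on $E$. In the plane, the optimal decay exponent for sets of dimension $a$ was found by Mattila \cite{Mattila87} and Wolff \cite{Wolff99}. It is
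\[
\beta(a)=\min\{a,1/2\}\quad(0\le a\le1),\qquad \beta(a)=a/2\quad(1\le a\le2).
\]
This gives the following result, in which $\dim_{\mathcal F}$ is the Fourier dimension.

\begin{known}[{\cite[Theorem 1.4]{IMP}, \cite[Theorem 1.1]{CPS}}]\label{thm_A}
Let $E\subset\R^2$, $G\subset O(2)$ and $\Theta\subset E(2)$ be non-empty Borel sets, and let $a=\dH E$.
\begin{itemize}
\item[(i)] $\dim_{\mathcal F}(GE)\ge\dH G+\beta(a)-1$.
\item[(ii)] If $\dH\Theta>3-\beta(a)$, then $\Leb(\Theta(E))>0$.
\item[(iii)] $\dH\Theta(E)\ge\min\{2,\dH\Theta+\beta(a)-1\}$.
\end{itemize}
\end{known}

Since $\beta$ is optimal, better estimates for spherical averages cannot improve these thresholds. It is natural to ask whether they are the true ones.

\subsection{Packing sets by rigid motions: new thresholds}
Our main result improves all three parts of Theorem \ref{thm_A} in the whole range $1<a<2$.

\begin{theorem}\label{thm_main}
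Let $E\subset\R^2$, $G\subset O(2)$ and $\Theta\subset E(2)$ be non-empty Borel sets with $\dH E>1$. Then the following hold.
\begin{itemize}
\item[(i)] $\dim_{\mathcal F}(GE)\ge\dH G-\frac25(2-\dH E)$.
\item[(ii)] If $2\dH E+5\dH\Theta>14$, then
\[
\Leb(\Theta(E))>0.
\]
In fact $\Leb(\Theta(x))>0$ for some $x\in E$.
\item[(iii)] $\dH\Theta(E)\ge\min\{2,\dH\Theta-\frac25(2-\dH E)\}$.
\end{itemize}
\end{theorem}

In the opposite direction we prove the following.

\begin{theorem}\label{thm_examples}
Let $0<a<2$. Put $s=3-\min\{a,1/2\}$ if $a\le1$, and $s=2+\frac13(2-a)$ if $a>1$. There are compact sets $E\subset\R^2$ and $\Theta\subset E(2)$ such that
\[
\dH E\ge a,\qquad\dH\Theta\ge s,\qquad\Leb(\Theta(E))=0.
\]
\end{theorem}

Let $s_*(a)$ be the least $s$ such that $\dH E\ge a$ and $\dH\Theta>s$ imply $\Leb(\Theta(E))>0$ for all Borel sets $E$ and $\Theta$.

\begin{corollary}\label{cor}
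\begin{itemize}
\item[]
\item[(i)] For $0<a\le1$ we have $s_*(a)=3-\min\{a,1/2\}$. For $1<a<2$,
\[
2+\tfrac13(2-a)\le s_*(a)\le2+\tfrac25(2-a).
\]
\item[(ii)] For every Borel set $\Theta\subset E(2)$,
\[
\dH\{x\in\R^2:\Leb(\Theta(x))=0\}\le\max\{1,7-\tfrac52\dH\Theta\}.
\]
This is sharp for every value of $\dH\Theta$ in $[12/5,5/2]$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[]
\item[(i)] The function $s_*$ is discontinuous. It equals $5/2$ at $a=1$ and is less than $12/5$ for all $a>1$. In particular, Theorem \ref{thm_main} $(ii)$ is false when $\dH E=1$.
\item[(ii)] The results are planar, and they concern conditions on Hausdorff dimensions. For a set $E$ with unusually fast spherical decay, the theorems of \cite{IMP,CPS} can give more.
\end{itemize}
\end{remark}

We have not been able to close the gap between $1/3$ and $2/5$. We expect the examples to be optimal.

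\begin{conjecture}
If $E\subset\R^2$ and $\Theta\subset E(2)$ are Borel sets with $\dH E>1$ and $\dH E+3\dH\Theta>8$, then $\Leb(\Theta(E))>0$.
\end{conjecture}

\subsection{The method and related work}
The first step of the proof is a weighted $L^2$ estimate for the extension operator, which holds after a few directions are removed at each point. It is a broad estimate in the spirit of Bourgain and Guth \cite{BG}. The idea of proving such estimates by refined decoupling, two-ends Furstenberg estimates and induction on scales is taken from Wu \cite{Wu}; see also Cao, Guo, Li and Wang \cite{CGLW} and Zhao and Zhao \cite{ZZ}. We need a version in which the removed directions depend neither on the function nor on the curve, and which gains the cube root of the total mass of the weight. We prove it in full.

The second step treats the removed directions. Here a projection theorem lets us discard a small part of the measure on $\Theta$, and this lowers the $L^2$ energy in heavy tubes. Splitting a measure into a part that is small in $L^1$ and a part that is controlled in $L^2$ goes back to Guth, Iosevich, Ou and Wang \cite{GIOW}. Pham, Shen and Tran \cite{PST} use a related splitting, with the same two external tools as here, to study $gA-B$ for almost every $g$.

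Section \ref{sec_2} contains notation and lemmas, and Section \ref{sec_3} the weighted estimate. Theorem \ref{thm_main} is proved in Section \ref{sec_4}. Theorem \ref{thm_examples} and Corollary \ref{cor} are proved in Section \ref{sec_5}.

\section{Preliminaries}\label{sec_2}
We write $e(t)=e^{2\pi it}$, $|S|$ for the area of $S$, and $\|\nu\|$ for the mass of a measure $\nu$. A measure is $s$-Frostman if $\nu(B(x,r))\lesssim r^s$ for all balls. A Borel set of dimension greater than $s$ carries a compactly supported $s$-Frostman probability measure \cite{Mattila15}.

Throughout, $K$ is a large integer and $J$ is a fixed one. Implicit constants may depend on $J$ and on the exponents, but not on $K$. \emph{Polylogarithmic} means at most $(\log K)^{O(1)}$. We write $\wt S$ for the dilate of $S$ about its centre by $K^{\e_0}$, and $X\lessapprox Y$ for $X\lesssim K^{\e_0}Y+K^{-N}$. Here $N$ is arbitrarily large, and $\e_0>0$ is arbitrarily small and may grow by a bounded factor from one occurrence to the next. The term $K^{-N}$ absorbs Schwartz tails.

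\subsection{Wave packets and two known theorems}
An \emph{interval of level $j$} is a set of slopes $\sigma=[nK^{-j},(n+1)K^{-j})\subset[0,1)$. A \emph{tile} for $\sigma$ is a parallelogram with vertical sides of length $K^j$, horizontal extent $K^{2j}$ and slope in $\sigma$.

Let $\Gamma$ be a translate of an arc with curvature $\approx1$ and bounded $C^3$ norm. Let $\Gamma_\sigma$ be the part of $\Gamma$ where the normal line has slope in $3\sigma$. A function has \emph{type $\sigma$} if it is the Fourier transform of a measure on $\Gamma_\sigma$ of total variation $K^{O(1)}$.

We use two standard consequences of the uncertainty principle. If $F$ has type $\sigma$ and $S$ is a tile for $\sigma$, then
\begin{equation}\label{eq_const}
\sup_{\wt S}|F|^2\lessapprox|S|^{-1}\int_{\wt S}|F|^2.
\end{equation}
If $F_\tau$ has type $\tau$ for each $\tau$ of level $J$, and the parallelogram $P$ contains a ball of radius $\approx K^J$, then
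\begin{equation}\label{eq_orth}
\int_{\wt P}\Big|\sum_\tau F_\tau\Big|^2\lessapprox\sum_\tau\int_{\wt P}|F_\tau|^2.
\end{equation}

The first external tool is refined decoupling.

\begin{known}[{\cite[Theorem 4.2]{GIOW}}]\label{thm_B}
For each $\sigma$ of level $j$, cover a square of side $K^{2j}$ by boundedly overlapping tiles for $\sigma$. Let $f=\sum f_S$, summed over some of these tiles. Suppose that $f_S$ is negligible outside $\wt S$, that $\widehat{f_S}$ is supported within $O(K^{-2j})$ of the corresponding arc $\Gamma_\sigma$, and that the norms $\|f_S\|_6$ are comparable. If $Y$ is a union of $K^j$-squares, each meeting at most $M$ of the sets $\wt S$, then
\[
\int_Y|f|^6\lessapprox M^2\sum_S\|f_S\|_6^6.
\]
\end{known}

The second is the two-ends Furstenberg estimate of Wang and Wu, which rests on the theorem of Ren and Wang \cite{RW}. Identify $u=(u_1,u_2)$, taken in a bounded set, with the line $y=u_1x+u_2$. For $0<t<2$ put $t^*=\min\{t,2-t\}$.

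\begin{known}[{\cite[Theorem 1.5]{WW}}]\label{thm_C}
Let $0<t<2$, $0<\e_2<\e_1<1$ and $\e>0$. Let $L$ be a $\Delta$-separated set of lines with $\#(L\cap B(u,r))\lesssim(r/\Delta)^t$ for $r\ge\Delta$. For $u\in L$, let $Y(u)$ be a set of at least $n$ grid $\Delta$-squares which meet the line and lie in a fixed ball. Suppose that a ball of radius $r\ge\Delta$ contains at most $H(r/\Delta)^{t^*}$ squares of $Y(u)$, and that a ball of radius $\Delta^{\e_1}$ contains $\lesssim\Delta^{\e_2}\#Y(u)$ of them. Then
\[
\#\bigcup_{u\in L}Y(u)\gtrsim\Delta^{\e+t\e_1/2}\,n^{3/2}\Delta^{t/2}H^{-1/2}\,\#L.
\]
\end{known}

\subsection{Some lemmas}
The first lemma is the weighted form of refined decoupling, essentially due to Carbery, Iliopoulou and Wang \cite{CIW}.

\begin{lemma}\label{lem_MT}
Let $F_\sigma$ have type $\sigma$, where $\sigma$ has level $j$. Let $0\le W\le K^{O(1)}$ be supported in a ball of radius $K^{O(1)}$. Put $\phi_\sigma=|\wt S|^{-1}1_{\wt S}$, where $S$ is a tile for $\sigma$ centred at $0$. Then
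\[
\int\Big|\sum_\sigma F_\sigma\Big|^2W^{2/3}\lessapprox\sum_\sigma\int|F_\sigma|^2(W*\phi_\sigma)^{2/3}.
\]
\end{lemma}
\begin{proof}
We may suppose that $W$ is supported in a square of side $K^{2j}$. On this square, split each $F_\sigma$ into wave packets $f_S$ by a band-limited partition of unity. Sort the tiles by the dyadic sizes of $\|f_S\|_6$ and $\int_{\wt S}W$, and let $f$ be the sum over one class, with $n$ tiles. Let $Y$ be the union of the $K^j$-squares meeting $\approx M$ of the sets $\wt S$. Then $\int_YW\lesssim M^{-1}n\int_{\wt S}W$. H\"older's inequality and Theorem \ref{thm_B} give
\[
\int_Y|f|^2W^{2/3}\lessapprox\big(M^2n\|f_S\|_6^6\big)^{1/3}\Big(\frac nM\int_{\wt S}W\Big)^{2/3}\approx\sum_S\|f_S\|_6^2\Big(\int_{\wt S}W\Big)^{2/3}.
\]
By Bernstein's inequality, $\|f_S\|_6^2\lessapprox|S|^{-2/3}\int_{\wt S}|F_\sigma|^2$. Also $|S|^{-1}\int_{\wt S}W\lessapprox W*\phi_\sigma$ on $\wt S$. Now sum over $M$ and the classes.
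\end{proof}

Next we put Theorem \ref{thm_C} in terms of measures.

\begin{lemma}\label{lem_F}
Given $0<t<2$, $0<\kappa\le1$ and $0<\e<1$, there is $\eta>0$ such that the following holds for small $\Delta$. Let $\nu$ be a measure on a bounded set of lines with $\nu(B(u,r))\le r^t$ for $r\ge\Delta$. Let $\rho_u$ be measures of mass at most one on a bounded interval, depending only on the $\Delta$-square containing $u$, such that
\[
\rho_u(I)\le\min\{M|I|^{t^*},\Delta^{-\eta}|I|^\kappa\}\quad\text{for intervals of length }|I|\ge\Delta.
\]
Then there is a set $\mathcal G$ of pairs $(u,x)$ such that
\[
\int\rho_u(\{x:(u,x)\notin\mathcal G\})\,d\nu(u)\le\Delta^\eta\|\nu\|
\]
and, for all $(x,y)$,
\[
\nu(\{u:(u,x)\in\mathcal G,\ |u_1x+u_2-y|\le\Delta\})\le\Delta^{-\e}M^{1/2}\Delta^{(t+t^*)/2}.
\]
\end{lemma}
\begin{proof}
Put $\e_1=\e/10$ and $\eta=\kappa\e_1/10$. Move $u$ to the centre of its $\Delta$-square. To each pair $(u,I)$, with $I$ a grid $\Delta$-interval, attach the $\Delta$-square containing the point of the line above the centre of $I$. Discard the pairs with $\rho_u(I)\le\Delta^2$. Say that a remaining pair has order $n$, where $n$ is dyadic, if $1/n\le\rho_u(I)<2/n$.

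Put $m=\Delta^{-\e/2}M^{1/2}\Delta^{(t+t^*)/2}$. Call a square $n$-rich if the lines having a pair of order $n$ attached to it have $\nu$-measure greater than $m$. Each line has at most $n$ pairs of order $n$, so there are at most $n\|\nu\|/m$ such squares. Let $\mathcal G$ consist of the remaining pairs whose square is not rich for their order. There are $O(\log(1/\Delta))$ orders, so the second conclusion holds.

Suppose that the first one fails. Then, for some $n$, there is a set of lines of measure at least $\Delta^{2\eta}\|\nu\|$ for which the pairs of order $n$ give a set $Y(u)$ of at least $n\Delta^{2\eta}$ $n$-rich squares. The $t$-dimensional content of this set of lines, at scales above $\Delta$, is $\gtrsim\Delta^{2\eta}\|\nu\|$. By the discrete Frostman lemma it contains a set $L$ as in Theorem \ref{thm_C} with $\#L\gtrsim\Delta^{2\eta-t}\|\nu\|$.

The bounds on $\rho_u$ allow us to take $H\approx nM\Delta^{t^*}$ and $\e_2=\kappa\e_1/2$. Theorem \ref{thm_C}, with $\e/10$ in place of $\e$, shows that the number of $n$-rich squares is
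\[
\gtrsim\Delta^{\e/5+5\eta}\,nM^{-1/2}\Delta^{-(t+t^*)/2}\|\nu\|\ge\Delta^{-\e/4}n\|\nu\|/m.
\]
This is a contradiction.
\end{proof}

Marstrand's slicing argument turns this into a projection theorem in $\R^3$. For $c\in\R^2$, a \emph{$c$-slab of width $\Delta$} is a set $\{\zeta\in\R^3:|\zeta_1+c\cdot(\zeta_2,\zeta_3)-y|\le\Delta\}$.

\begin{lemma}\label{lem_P}
Given $\gamma,b,\e\in(0,1)$, there is $\eta>0$ such that the following holds for small $\Delta$. Let $\nu$ and $\rho$ be measures on bounded subsets of $\R^3$ and $\R^2$, with $\|\rho\|\le1$, such that for $r\ge\Delta$
\[
\nu(B(\zeta,r))\le r^{2+\gamma},\qquad\rho(B(c,r))\le\min\{Mr^{1-\gamma},r^{1-b}\}.
\]
Then there are measures $\nu_c\le\nu$ such that $\int\|\nu-\nu_c\|\,d\rho(c)\le\Delta^\eta\|\nu\|$, and $\nu_c$ gives every $c$-slab of width $\Delta$ mass at most $\Delta^{1-\e}M^{1/2}$.
\end{lemma}
\begin{proof}
Let $v\in S^1$ be uniformly distributed, and write $\zeta=(\zeta_1,\bar\zeta)$. For $w\in\R^2$, the probability that $|w\cdot v|\le r$ is $\lesssim r/|w|$. The set of $\zeta'\in B(\zeta,r)$ with $|\bar\zeta-\bar\zeta'|\le r'$ has $\nu$-measure $\lesssim r(r')^{1+\gamma}$ when $\Delta\le r'\le r$. Summing over dyadic distances, we get for $r\ge\Delta$
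\begin{align*}
\mathbb E\,\nu(\{\zeta'\in B(\zeta,r):|(\bar\zeta-\bar\zeta')\cdot v^\perp|\le\Delta\})&\lesssim\Delta r^{1+\gamma},\\
\mathbb E\,\rho(\{c':|(c-c')\cdot v|\le r\})&\lesssim\min\{Mr^{1-\gamma},r^{1-b}\}.
\end{align*}
Let $\eta'>0$ be small. By Markov's inequality we can fix $v$, and remove a proportion at most $\Delta^{\eta'}$ of each measure, so that at the remaining points both bounds hold for all $r\ge\Delta$, without the expectation and with an extra factor $\Delta^{-2\eta'}$. Put $\nu_c=0$ for the removed $c$.

Cut the remaining part of $\nu$ into $O(1/\Delta)$ slices on which $\bar\zeta\cdot v^\perp$ lies in an interval of length $\Delta$. On a slice,
\[
\zeta_1+c\cdot\bar\zeta=u_1x+u_2+\text{const}(c)+O(\Delta),\qquad u=(\bar\zeta\cdot v,\zeta_1),\quad x=c\cdot v.
\]
Apply Lemma \ref{lem_F} with $t=1+\gamma$, $\kappa=1-b$ and $\e/2$. The measure on lines is the image of the slice divided by $C\Delta^{1-2\eta'}$, and every $\rho_u$ is the image of the remaining part of $\rho$. Let $\nu_c$ consist of the points $\zeta$ with $(u,c\cdot v)\in\mathcal G$. Since $t+t^*=2$, a $c$-slab receives mass $\lesssim\Delta^{2-\e/2-3\eta'}M^{1/2}$ from each slice. Summing over the slices finishes the proof.
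\end{proof}

\section{A weighted estimate outside a few directions}\label{sec_3}
Fix $0<b<1$, and put $a=2-b$, $\kappa=1-\frac45b$ and $R=K^{2J}$. In this section $\mu$ is a measure on $[0,R)^2$ with $\mu(B(x,r))\lesssim r^a$ for $r\ge1$. Put
\[
m=\|\mu\|\lesssim R^a,\qquad\Lambda=m^{1/3}R^{\kappa/3-1}.
\]

\subsection{Networks}
During the proof we repeatedly remove pairs consisting of a point and a direction. Refined decoupling does not survive arbitrary removals. It does survive the removal of tube segments, much as in the pruning of wave packets in \cite{GMW}. The following definition keeps track of this.

For $\sigma=[c,c+K^{-j})$ with $1\le j\le J$, the \emph{cells} for $\sigma$ are the sets
\[
\{x:x_1\in K^{J+j}[n,n+1),\ x_2-cx_1\in K^J[n',n'+1)\},\qquad n,n'\in\mathbb Z.
\]
A \emph{network of height $J$} is a finite set of nodes with the following structure.
\begin{itemize}
\item Each node $v$ has an interval $\sigma_v$ of some level $j\in[1,J]$, and a cell $\Sigma_v$ for $\sigma_v$. Each cell is used by $O(1)$ nodes.
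\item If $j<J$, then for each subinterval of $\sigma_v$ of level $j+1$, the node $v$ has at most one \emph{parent} with that interval. The cell $\Sigma_v$ lies in an $O(1)$-dilate of the cell of each parent.
\item Each node $v$ of level $1$ has a Borel \emph{base set} $X_v\subset\Sigma_v$. Base sets with the same interval are disjoint.
\end{itemize}
The \emph{standard network} has one node for each cell near $[0,R)^2$. The parents of a cell are the cells that contain its centre.

Nodes of level $J$ are \emph{top nodes}. We denote both a top node and its cell by $T$; this cell is a tile of area $K^{3J}$. A \emph{flag} is a pair $(x,T)$, where $x\in X_v$ and $T$ lies above $v$. There is at most one flag for each point and each interval of level $J$. We give sets of flags the measure $\mu\times(\text{counting})$, and call it their \emph{weight}. For a node $v$, let $\mu(v)$ be the total $\mu$-measure of the base sets below $v$. A \emph{subnetwork} is obtained by deleting nodes and shrinking base sets.

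Given functions $F_T$ of type $\sigma_T$, put $G_v=\sum F_T$, summed over the top nodes above $v$. We say that a network has \emph{cost at most $D$} if the following holds. One can declare polylogarithmically many intervals of level $1$ \emph{exceptional} for each $x$, and remove $x$ from the corresponding base sets, so that for every curve $\Gamma$ and all $F_T$
\begin{equation}\label{eq_cost}
\sum_{v\text{ of level }1}\int_{X_v}|G_v|^2\,d\mu\lessapprox D\sum_T\int_{\wt T}|F_T|^2.
\end{equation}

\begin{proposition}\label{prop_broad}
For every $0<\e<1$ there is $C_\e$, independent of $J$, such that every network of height $J$ has cost at most $D_J\Lambda$, where $D_J=K^{C_\e+3\e J}$.
\end{proposition}

We begin with three observations.

\emph{Splitting.} If the flags are partitioned into polylogarithmically many subnetworks of cost at most $D$, then the network has cost at most $D$.

\emph{Cauchy--Schwarz.} If each point lies in at most $q$ flags and $\mu(T)\le h$ for all $T$, then by \eqref{eq_const}
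\begin{equation}\label{eq_CS}
\text{the cost is at most }qh/|T|.
\end{equation}
In particular, nodes and squares of mass below $mR^{-20}$ contribute less than $\Lambda$. We ignore them, so that sorting by dyadic mass always gives $O(\log K)$ classes.

\emph{Restriction.} Let $1\le J'<J$, and let $B$ be a square of side $K^{2J'}$. Form the standard network of height $J'$ on $B$. The \emph{restriction to $B$} of our network has as nodes the pairs $(v,\Sigma')$, where $\Sigma'$ is a standard cell with interval $\sigma_v$. Its base sets are $X_v\cap\Sigma'\cap B$, and parents are taken in each coordinate. We keep only the nodes at or above a non-empty base set. Then $\Sigma'$ lies in an $O(1)$-dilate of $\Sigma_v$, so this is a network of height $J'$. Its top nodes $S=(v,\Sigma')$ are tiles. If we give $S$ the function $G_v$, then the left side of \eqref{eq_cost} is the sum of the left sides for the restrictions to a grid of squares $B$.

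\begin{lemma}\label{lem_up}
For each node $v$ of level $\ell$, let $0\le W_v\le K^{O(1)}$ be supported in $\wt\Sigma_v$. Suppose that $\sum_{v\text{ below }T}\int W_v\le H|T|$ for all $T$. Then
\[
\sum_v\int|G_v|^2W_v^{2/3}\lessapprox KH^{2/3}\sum_T\int_{\wt T}|F_T|^2.
\]
\end{lemma}
\begin{proof}
Let $v$ have level $j<J$. Then $G_v=\sum G_{v'}$ over the parents $v'$, and Lemma \ref{lem_MT} gives
\[
\int|G_v|^2W_v^{2/3}\lessapprox\sum_{v'}\int|G_{v'}|^2(W_v*\phi_{\sigma_{v'}})^{2/3}.
\]
Put $W_{v'}=\sum_vW_v*\phi_{\sigma_{v'}}$, summed over the children of $v'$. It is supported in $\wt\Sigma_{v'}$, and its integral is $\sum_v\int W_v$.

If $j\le J-2$, a tile of level $j+1$ fits in an $O(1)$-dilate of a cell of level $j$. The summands of $W_{v'}$ then have overlap $\lessapprox1$, so the sum of their $2/3$ powers is $\lessapprox W_{v'}^{2/3}$. If $j=J-1$, we lose at most a factor $K$.

By iteration we reach $K\sum_T\int|F_T|^2W_T^{2/3}$, where $\int W_T\le H|T|$. H\"older's inequality and \eqref{eq_const} finish the proof.
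\end{proof}

\subsection{Proof of Proposition \ref{prop_broad}}
We use induction on $J$. Let $\mathcal I\le K^Jm$ be the total weight of the flags. Call a subnetwork \emph{light} if its weight is $\lesssim K^{-1}\mathcal I$. It suffices to partition the flags into polylogarithmically many subnetworks, each of which is light or has cost at most $D_J\Lambda$. Indeed, we then repeat the partition on the light pieces. After $O(J)$ repetitions their weight is below $mR^{-20}$.

\emph{Step 1: uniform families of tubes.}
Identify the top cell with parameters $\sigma,n'$ with the square $\sigma\times K^{-J}[n',n'+1)$ in the plane of lines $x_2=u_1x_1+Ru_2$. A $K$-adic square of side $K^{-j}$ that contains a top cell is called a \emph{fat tube of level $j$}.

Sort the top nodes first by dyadic mass. Then sort by the dyadic number of subtubes, going from level $J-1$ down to level $0$. This gives polylogarithmically many classes. In each class $\T$ we may assume that:
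\begin{itemize}
\item the cells are distinct, and $h\le\mu(T)<2h$;
\item there are $K^{f(j)}$ fat tubes of level $j$, where $f(0)=0$;
\item for $j<j'$, each fat tube of level $j$ contains $\approx K^{f(j')-f(j)}$ of level $j'$.
\end{itemize}
Fix one class. Note that $h\#\T\le\mathcal I$.

\emph{Step 2: heavy nodes.}
Call a node $v$ of level $j$ \emph{heavy} if $\mu(v)\ge K^3hK^{-\kappa(J-j)}$. No top node is heavy. Consider the subnetwork of flags whose lowest heavy node has level $j$. Put $J'=\lfloor(J+j)/2\rfloor$ and $r=K^{2J'}$, so that $1\le J'<J$ and $r\ge K^J$.

Say that $T$ \emph{visits} a grid $r$-square $B$ if it has a flag in $B$. At most $2K^{-3}(R/r)^\kappa$ heavy nodes of level $j$ lie below $T$, and each accounts for $O(K)$ squares. Hence $T$ visits $\lesssim K^{-2}(R/r)^\kappa$ squares.

Sort the squares by mass, and keep those with $m/P\le\mu(B)<2m/P$. There are at most $P$ of them. As long as some tube visits at least $P^{1/2}$ unassigned squares, assign those squares to it. At most $P^{1/2}$ tubes are chosen. In an assigned square, declare exceptional the level $1$ interval of its tube and the two neighbouring intervals.

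Two tubes whose slopes differ by at least $1/K$ visit $O(K)$ common squares. So, after the removal, each tube visits $\lesssim KP^{1/2}$ squares. A weighted geometric mean of the two bounds shows that each tube visits at most
\[
n\lesssim(R/r)^{\kappa/3}P^{1/3}
\]
squares.

Apply the induction hypothesis to the restriction to each $B$. It has cost at most $D_{J'}(2m/P)^{1/3}r^{\kappa/3-1}$. The tiles $S$ belonging to one node $v$ of level $J'$ lie in a parallelogram of size $\approx K^J\times r$. Use \eqref{eq_orth} on this parallelogram, and then \eqref{eq_const}. Only $O(1)$ such nodes $v$ lie below a given $T$, so
\[
\sum_S\int_{\wt S}|G_v|^2\lessapprox\frac rR\sum_{T\text{ visiting }B}\int_{\wt T}|F_T|^2.
\]
Summing over $B$, we find that the cost is at most a constant times
\[
D_{J'}(m/P)^{1/3}r^{\kappa/3-1}\cdot\frac{nr}R\lesssim D_J\Lambda.
\]

From now on we work with the flags that meet no heavy node. For each $T$ and each interval $I$ of length $\varrho R$, where $\varrho\ge K^{-J}$, they satisfy
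\begin{equation}\label{eq_shading}
\mu(\{x:(x,T)\text{ is a flag},\ x_1\in I\})\lesssim K^4h\varrho^\kappa.
\end{equation}
This is because $O(1)$ nodes of length at most $K\varrho R$ account for all these points.

\emph{Step 3: few fat tubes.}
Suppose that $f(j)\le\kappa j-6$ for some $j$. Call a flag $(x,T)$ \emph{crossed} if $x$ lies within $CRK^{-j}$ of a line in a fat tube of level $j$ whose level $1$ interval is neither equal nor adjacent to that of $T$. This condition depends only on $x$ and the level $1$ interval. Hence the crossed and the uncrossed flags both form subnetworks.

Each fat tube crosses $T$ over an interval of length $O(RK^{1-j})$. By \eqref{eq_shading}, the crossed flags have weight $\lesssim K^{f(j)+5-\kappa j}h\#\T$, so they are light. If $C$ is large, the uncrossed flags at a point use at most two intervals of level $1$. We declare these exceptional.

So we may assume that
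\begin{equation}\label{eq_f}
f(j)\ge\kappa j-6\quad\text{for all }j.
\end{equation}

\emph{Step 4: multiplicities.}
We decompose $f$ along its convex minorant, as is customary since \cite{KS}. For $0\le i\le2/\e+1$, put $t_i=i\e$, and let $j_i$ be the least minimizer of $f(j)-t_ij$. The $j_i$ are non-decreasing and go from $0$ to $J$. With $d_i=j_i-j_{i-1}$ we have
\begin{equation}\label{eq_blocks}
f(j_i)-f(j)\le t_i(j_i-j)\ \ (j\le j_i),\qquad f(j_i)-f(j_{i-1})\ge(t_i-\e)d_i.
\end{equation}
Let $\varphi(t)=\max\{0,(t-\kappa)/2,t-1\}$. For $t<2$ this equals $\frac12(t-\min\{\kappa,t^*\})$. Below, $O_\e(1)$ is independent of $J$.

We claim that, apart from a set of \emph{bad} flags of weight $\lesssim K^{-5}h\#\T$, the following holds for each $i$. Inside each fat tube of level $j_{i-1}$, the flags at a point belong to $\lesssim q_i$ fat tubes of level $j_i$, where
\[
q_i=K^{(\varphi(t_i)+\e)d_i+O_\e(1)}.
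\]
The trivial bound $K^{d_i}$ proves this if $t_i\ge2$ or $d_i<5/\eta$, where $\eta$ comes from Lemma \ref{lem_F} with $t=t_i$.

Otherwise put $\Delta=K^{-d_i}$, and rescale the fat tube of level $j_{i-1}$ to unit size. By \eqref{eq_blocks}, the measure $\nu$ giving mass $cK^{-2}\Delta^{t_i}$ to each subtube $u$ of level $j_i$ satisfies the hypothesis of Lemma \ref{lem_F}. Let $\rho_u$ be the distribution of $x_1/R$ over the flags in $u$, divided by $2h$ times the number of top nodes in $u$. By \eqref{eq_shading}, $\rho_u(I)\lesssim K^4|I|^\kappa$. So the lemma applies with $M\approx K^4\Delta^{-\max\{t_i^*-\kappa,0\}}$. It gives the multiplicity bound $K^4\Delta^{-\e-\varphi(t_i)}$, outside a set of relative weight $\lesssim\Delta^\eta\le K^{-5}$. This proves the claim.

Let $i^*$ be the largest $i$ with $t_i\le2-\kappa$, and put
\[
\ell=j_{i^*},\qquad q=\prod_{i\le i^*}q_i,\qquad N=\prod_iq_i.
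\]
At each point there are $\lesssim N$ flags that are not bad, and they use $\lesssim q$ intervals of level $\ell$. Apply \eqref{eq_blocks}, and apply \eqref{eq_f} at the last $j_i$ with $t_i\le\kappa$. We obtain
\begin{align*}
\log_Kq&\le\tfrac12(f(\ell)-\kappa\ell)+\tfrac32\e\ell+O_\e(1),\\
\log_K(N/q)&\le f(J)-f(\ell)-(J-\ell)+2\e(J-\ell)+O_\e(1).
\end{align*}
Hence $qN\le K^{(1-\kappa)\ell-J+3\e J+O_\e(1)}\#\T$.

If the present subnetwork has weight at most $K^{-1}h\#\T$, it is light. Otherwise most of its flags are not bad, and so $h\#\T\lesssim KNm$. With $r=K^{2\ell}$, this gives
\begin{equation}\label{eq_qh}
\frac{qh}{|T|}\lesssim\mathcal D\,r^{2b/5}\frac m{R^2},\qquad\mathcal D=K^{3\e J+O_\e(1)}.
\end{equation}
If $\ell=0$, we replace $\ell$ by $1$ and $q$ by $K$, which only changes the term $O_\e(1)$.

\emph{Step 5: conclusion.}
Sort the nodes of level $\ell$ by the dyadic number of top nodes above them, and fix a class. If a point has more than $Cq$ nodes of this class above it, and $C$ is large, then at least half of its flags in the class are bad. Such points form a light subnetwork. In what remains, each point has $\lesssim q$ nodes of level $\ell$ above it.

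If $\ell=J$, then \eqref{eq_CS}, \eqref{eq_qh} and $m\lesssim R^a$ bound the cost by $\mathcal DR^{2b/5-2}m\lesssim\mathcal D\Lambda$.

If $\ell<J$, restrict to the grid $r$-squares. Sort the top nodes $S$ of all the restrictions by mass, and fix the class with $\mu(S)\approx w|S|$. On each square the cost is $\lesssim qw$, by \eqref{eq_CS}. By the induction hypothesis it is also $\lesssim D_\ell r^{a/3+\kappa/3-1}=D_\ell r^{-3b/5}$.

For a node $v$ of level $\ell$, put $W_v=\sum1_{\wt S}$, summed over the tiles of the class that belong to $v$. Then $W_v\lessapprox1$ and $\int W_v\lessapprox\mu(v)/w$. Lemma \ref{lem_up} gives
\[
\sum_S\int_{\wt S}|G_v|^2\lessapprox K\Big(\frac h{w|T|}\Big)^{2/3}\sum_T\int_{\wt T}|F_T|^2.
\]
By \eqref{eq_qh}, the total cost is at most a constant times
\[
K(qw)^{2/3}\big(D_\ell r^{-3b/5}\big)^{1/3}\Big(\frac h{w|T|}\Big)^{2/3}\lesssim K\mathcal D^{2/3}D_\ell^{1/3}\,r^{b/15}\Big(\frac m{R^2}\Big)^{2/3}.
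\]
Finally,
\[
r^{b/15}(m/R^2)^{2/3}\lesssim R^{-4b/15}(m/R^2)^{1/3}=\Lambda.
\]
If $C_\e$ is chosen so that $D_J\ge K^2\mathcal D$, then the cost is at most $D_J\Lambda$ in both cases. \qed

\section{Proof of Theorem \ref{thm_main}}\label{sec_4}
Reflecting $E$ if necessary, we may assume that the motions and rotations preserve orientation. We denote the angle of a rotation by $\omega$. Let $1<a<\dH E$ and $b=2-a$, and let $\mu$ be an $a$-Frostman probability measure on $E$. We may assume that its support has small diameter and lies in $[0,1)^2$.

Fix $\e>0$ and $J\ge(C_\e+1)/\e$. Given a large $R$, put $K=\lceil R^{1/2J}\rceil$. Since $K^{2J}\approx R$, we write $R=K^{2J}$. Then $KD_J\le R^{3\e}$.

Let $\chi(\xi)$ be smooth, homogeneous of degree zero, and supported where $\xi_1>0$ and $1/4<\xi_2/\xi_1<3/4$. The constant $1$ is a finite sum of rotations of such functions. After rotating the $x$-plane, it suffices to treat the frequencies in $x$ selected by one of them. Put
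\[
\chi_\sigma(\xi)=\chi(\xi)\,(1_\sigma*\phi)(\xi_2/\xi_1),
\]
where $\phi$ is a smooth bump of integral one at scale $K^{-J}$. The letter $\tau$ denotes intervals of level $J$, so that $\chi_\sigma=\sum_{\tau\subset\sigma}\chi_\tau$.

\subsection{Active directions}
A \emph{tube of level $j$} and width $\alpha=K^{-j}$ is a set
\[
U=\{x:0\le x_1<1,\ c_2\le x_2-c_1x_1<c_2+\alpha\},
\]
where $\sigma_U=[c_1,c_1+\alpha)$ is an interval of level $j$ and $c_2\in\alpha\mathbb Z$. Write $c_U=(c_1,c_2)$. We write $U\prec W$ if the square $c_U+[0,\alpha)^2$ is contained in the corresponding square of $W$. In that case $U$ lies in an $O(1)$-dilate of $W$.

\begin{lemma}\label{lem_active}
One can assign to each $x$ a tree of polylogarithmically many \emph{active} intervals, with root $[0,1)$, so that the following holds. Let $X_U$ be the set of $x\in U$ for which $\sigma_U$ is active, and put $m_U=\mu(X_U)$.

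Let $F_\tau(x)=\int e(-\xi\cdot x)\chi_\tau(\xi)\,d\nu(\xi)$, where $\nu$ is a measure of bounded total variation on a circle of radius $\approx R$ centred at $0$. Let $B_UF(x)$ be the sum of $F_\tau(x)$ over those $\tau\subset\sigma_U$ that lie in no smaller interval active for $x$. Then
\begin{equation}\label{eq_active}
\int_{X_U}|B_UF|^2\,d\mu\lessapprox R^{2b/5+3\e}\alpha^{2b/15}\Big(\frac{m_U}\alpha\Big)^{1/3}\sum_{\tau\subset\sigma_U}\int_{\wt U}|F_\tau|^2.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the active intervals of level $j<J$ have been chosen, and let $U$ have level $j$. Put $R'=R\alpha^2=K^{2(J-j)}$. The map
\[
x\mapsto R'\big(x_1,(x_2-c_1x_1-c_2)/\alpha\big)
\]
takes $U$ to $[0,R')^2$ and the slopes $\sigma_U$ to $[0,1)$. Its dual takes the relevant arc of the circle to a curve $\Gamma$ as in Section \ref{sec_2}.

The preimage of a ball of radius $r$ is covered by $O(1/\alpha)$ balls of radius $\alpha r/R'$. Hence the image of $\mu|_{X_U}$, divided by $Z=\alpha^{a-1}(R')^{-a}$, satisfies the hypothesis of Section \ref{sec_3}. Apply Proposition \ref{prop_broad} to the standard network of height $J-j$, and let the exceptional intervals be the active children of $\sigma_U$. Give each top node the function $F_\tau$ of its direction.

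Summing the $K$ children of $\sigma_U$ costs a factor $K$, and the Jacobian is $(R')^2/\alpha$. So the constant we obtain is
\[
KD_J\,Z\Big(\frac{m_U}Z\Big)^{1/3}(R')^{\kappa/3-1}\frac{(R')^2}\alpha=KD_J\,R^{2b/5}\alpha^{2b/15}\Big(\frac{m_U}\alpha\Big)^{1/3}.
\]
For $j=J$, local constancy gives the constant $m_U/\alpha$. This suffices, because $m_U/\alpha\lesssim\alpha^{-b}=R^{b/2}$.
\end{proof}

We shall use that $\sum_\tau F_\tau(x)=\sum_{U:x\in X_U}B_UF(x)$, and that this sum has at most $L=(\log R)^{O(1)}$ terms. In particular, $\sum_Um_U\le L$.

\subsection{Proof of part $(i)$}
Let $\nu$ be a $t$-Frostman probability measure on $G$, and let $|\xi|\approx R$. The natural measure on $GE$ has Fourier transform $\int F\,d\mu$ at $\xi$, where $F(x)=\int e(-g^{-1}\xi\cdot x)\,d\nu(g)$. Define $F_\tau$ by inserting $\chi_\tau(g^{-1}\xi)$ in this integral.

On a tube $U$ of width $\alpha$, the contributions of different arcs of rotations of length $(R\alpha)^{-1}$ are almost orthogonal. Therefore
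\[
\sum_{\tau\subset\sigma_U}\int_{\wt U}|F_\tau|^2\lessapprox\alpha\,(R\alpha)^{-t}\alpha^t=\alpha R^{-t}.
\]
Use this bound in \eqref{eq_active} for the tubes with $m_U>\alpha$, noting that $\alpha(m_U/\alpha)^{1/3}\le m_U$. For the other tubes, first sum the integrals over $U$, and then use the bound with $\alpha=1$. We get $\int|F|^2d\mu\lessapprox R^{2b/5-t+3\e}$. Now let $\e\to0$, $t\to\dH G$ and $a\to\dH E$. \qed

\subsection{Discarding motions}
For a measure $\lambda$ on motions, let $\lambda_x$ be its image under $\theta\mapsto\theta(x)$. Let $\psi$ be a radial Schwartz function with $\widehat\psi$ supported in an annulus, and put $\psi_R=R^2\psi(R\,\cdot)$.

\begin{proposition}\label{prop_split}
Let $\frac25b\le\gamma<1$ and $A\ge1$. Let $\lambda$ be a probability measure on a fixed compact set of motions, with $\lambda(B(\theta,r))\le Ar^{2+\gamma}$ for $r\ge1/R$. Then $\lambda_x*\psi_R=V'_x+V''_x$, where
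\[
\int\|V'_x\|_1\,d\mu(x)\lesssim R^{-\eta},\qquad\int\|V''_x\|_2^2\,d\mu(x)\lesssim AR^{C\e-\frac56(\gamma-\frac25b)}.
\]
Here $C$ is absolute, and $\eta>0$ depends only on $\e$, $b$ and $\gamma$.
\end{proposition}
\begin{proof}
\emph{Step 1: the decomposition.}
For $\lambda'\le\lambda$ and a function $p$ homogeneous of degree zero, let $V_x[\lambda',p]$ be the function of $y$ whose Fourier transform is
\[
\widehat\psi(\xi/R)\int p(g^{-1}\xi)\,e(-\xi\cdot\theta(x))\,d\lambda'(\theta).
\]
It equals $\int k_p(g^{-1}(y-\theta(x)))\,d\lambda'(\theta)$, where $\widehat{k_p}=p\,\widehat\psi(\cdot/R)$. We must decompose $V_x[\lambda,\chi]$.

If $p$ is a smooth bump adapted to an arc of length at least $1/R$, then $\|k_p\|_1\lesssim1$. Each $\chi_\sigma$ is a sum of $O(\log R)$ such bumps, so $\|V_x[\lambda',\chi_\sigma]\|_1\lesssim\|\lambda'\|\log R$.

Let $B_{U,x}[\lambda']$ be $V_x[\lambda',\chi_{\sigma_U}]$ minus the corresponding terms for the active children of $\sigma_U$. We will choose measures $\lambda_U\le\lambda$ and put
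\[
V'_x=\sum_{U:x\in X_U}B_{U,x}[\lambda-\lambda_U],\qquad V''_x=\sum_{U:x\in X_U}B_{U,x}[\lambda_U].
\]
Then
\begin{equation}\label{eq_L1}
\int\|V'_x\|_1\,d\mu\lessapprox\sum_Um_U\|\lambda-\lambda_U\|.
\end{equation}
For fixed $\xi$, the Fourier transform of $V_x[\lambda',\chi_\tau]$, as a function of $x$, has the form required in Lemma \ref{lem_active}. The active intervals do not depend on $\xi$. So we may integrate \eqref{eq_active} in $\xi$, and we get
\begin{equation}\label{eq_L2}
\int\|V''_x\|_2^2\,d\mu\lessapprox R^{2b/5+3\e}\sum_U\alpha^{2b/15}\Big(\frac{m_U}\alpha\Big)^{1/3}\mathcal E(U,\lambda_U),
\end{equation}
where
\[
\mathcal E(U,\lambda')=\sum_{\tau\subset\sigma_U}\int_{\wt U}\|V_x[\lambda',\chi_\tau]\|_2^2\,dx.
\]
For tubes $U$ of one level, $\sum_{U\prec W}\mathcal E(U,\lambda')\lessapprox\mathcal E(W,\lambda')$.

\emph{Step 2: energy and slabs.}
Let $W$ be a tube of width $\beta\ge R^{-1/2}$, with $c_W=(c_1,c_2)$. Divide the motions into cubes $Q$ of side $(R\beta)^{-1}$, with centres $\theta_Q=(g_Q,z_Q)$. On $Q$, use the coordinates
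\[
\zeta=\big(g_Q^{-1}(z-z_Q),\ \omega_Q-\omega\big)\in\R^3.
\]
We claim that if $\lambda'$ gives mass at most $S$ to every $c_W$-slab of width $1/R$ in every $Q$, then
\begin{equation}\label{eq_energy}
\mathcal E(W,\lambda')\lessapprox R^2\beta^2S.
\end{equation}
Let $p$ be a smooth bump at angular scale $\beta$ which equals one on the support of $\chi_{\sigma_W}$. The functions $V_x[\lambda',\chi_\tau]$ are obtained from $V_x[\lambda',p]$ by Fourier multipliers in $x$. These have boundedly overlapping symbols, and their kernels decay rapidly at scale $R^{-1/2}\le\beta$. So $\mathcal E(W,\lambda')\lessapprox\int_{\wt W}\|V_x[\lambda',p]\|_2^2\,dx$.

Split $\lambda'=\sum_I\lambda'_I$ according to the arcs $I$ of length $(R\beta)^{-1}$ that contain $\omega$. For fixed $\xi$, distant arcs give frequencies in $x$ that are $\gtrsim1/\beta$ apart. By orthogonality,
\[
\mathcal E(W,\lambda')\lessapprox\sum_I\int_{\wt W}\|V_x[\lambda'_I,p]\|_1\,\|V_x[\lambda'_I,p]\|_\infty\,dx.
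\]
The $L^1$ norms sum to $O(1)$. We have $|k_p|\lesssim R^2\beta$, and $k_p(w)$ is negligible unless $|w|\lessapprox(R\beta)^{-1}$ and $|(1,c_1)\cdot w|\lessapprox1/R$. Given $x$, $y$ and $I$, the first condition leaves $\lessapprox1$ cubes $Q$.

Since $(R\beta)^{-2}\le1/R$, we may replace $g^{-1}$ by $g_Q^{-1}$ in the second condition. For the same reason, if $x\in\wt W$ and $\theta\in Q$, then
\[
\big|(1,c_1)\cdot g_Q^{-1}(\theta(x)-\theta_Q(x))-(\zeta_1+c_1\zeta_2+c_2\zeta_3)\big|\lessapprox1/R.
\]
So the second condition leaves $\lessapprox1$ slabs in each cube. The $L^\infty$ norm is therefore $\lessapprox R^2\beta S$, and \eqref{eq_energy} follows.

\emph{Step 3: the choice of $\lambda_U$.}
Fix the level of $U$. For a tube $W$ of width $\beta_W\ge\alpha$, put $n_W=\sum_{U\prec W}m_U$. Define
\[
M(U)=\max_{W\succ U}n_W\beta_W^{\gamma-1}\ge m_U\alpha^{\gamma-1}.
\]
Since $\alpha\ge R^{-1/2}$ and $\gamma\ge\frac25b$,
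\[
\alpha^{2b/15}(m_U/\alpha)^{1/3}\le R^{\frac16(\gamma-\frac25b)}M(U)^{1/3}.
\]
By \eqref{eq_L2}, it suffices to make \eqref{eq_L1} small and to arrange that
\begin{equation}\label{eq_goal}
\sum_UM(U)^{1/3}\mathcal E(U,\lambda_U)\lessapprox AR^{-\gamma+O(\e)}.
\end{equation}
If $M(U)\le R^\e$, take $\lambda_U=\lambda$. These tubes satisfy \eqref{eq_goal}, by \eqref{eq_energy} with $\beta=1$ and $S\approx AR^{-2-\gamma}$.

Sort the other tubes by the dyadic size $M$ of $M(U)$ and by the width $\beta$ of a maximizing tube $W(U)$. Fix a class, and let $\mathcal W$ be the set of its tubes $W(U)$. Each $W\in\mathcal W$ has $n_W\approx M\beta^{1-\gamma}$, and $\sum_Wn_W\le L$. Hence
\[
\#\mathcal W\lesssim\frac L{M\beta^{1-\gamma}},\qquad\beta\lesssim R^{-\e/2}.
\]
The measure $\rho=\sum_{W\in\mathcal W}n_W\delta_{c_W}$ satisfies, for $r\ge\beta$,
\[
\rho(B(c,r))\lesssim\min\{KMr^{1-\gamma},Lr^{1-b}\}.
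\]
The first bound follows from the definition of $M(U)$. The second holds because the tubes concerned lie in a strip of width $O(r)$, which has $\mu$-measure $\lesssim r^{a-1}$.

In each cube $Q$, apply Lemma \ref{lem_P} with $\Delta=\beta$. We use the measure $\rho/(CL)$, and the measure $\lambda|_Q$ rescaled to unit size and divided by $A(R\beta)^{-2-\gamma}$. Summing over $Q$, we get measures $\lambda^W\le\lambda$ with $\sum_Wn_W\|\lambda-\lambda^W\|\lesssim L\beta^{\eta}$. Each $\lambda^W$ satisfies the hypothesis of Step 2 with
\[
S\approx A(R\beta)^{-2-\gamma}\beta^{1-\e}(KM)^{1/2}.
\]
Put $\lambda_U=\lambda^{W(U)}$. The contribution of the class to \eqref{eq_L1} is bounded by a negative power of $R$. By \eqref{eq_energy}, its contribution to \eqref{eq_goal} is
\[
\lessapprox M^{1/3}\cdot\frac1{M\beta^{1-\gamma}}\cdot AR^{-\gamma+O(\e)}\beta^{1-\gamma}M^{1/2}\le AR^{-\gamma+O(\e)}.
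\]
There are $O(\log R)$ classes and $J+1$ levels, so the proof is complete.
\end{proof}

\subsection{Proof of parts $(ii)$ and $(iii)$}
Choose $\psi$ so that $\lambda_x$ is the sum of a smooth integrable function and the pieces $\lambda_x*\psi_R$ over large dyadic $R$.

For $(ii)$, choose $a$ and $\gamma$ with $\frac25b<\gamma<\dH\Theta-2$. Let $\lambda$ be a $(2+\gamma)$-Frostman measure on $\Theta$. The functions $\lambda_x*\psi_R$ are negligible outside a fixed ball. So, for small $\e$, Proposition \ref{prop_split} gives
\[
\sum_R\int\|\lambda_x*\psi_R\|_1\,d\mu(x)<\infty.
\]
Thus $\lambda_x$ is absolutely continuous for $\mu$-almost every $x$. It is supported on $\Theta(x)$, which proves $(ii)$.

For $(iii)$ we argue as in Liu \cite{Liu}. Put $\gamma=\frac25b$, and let $\lambda$ be an $s$-Frostman measure on $\Theta$ with $s\le2+\gamma$. Proposition \ref{prop_split} applies with $A\approx R^{2+\gamma-s}$. Put $u=s-\gamma-(C+1)\e$. By Borel--Cantelli, there is $x\in E$ such that, for all large dyadic $R$,
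\[
\|V'_x\|_1\le R^{-\eta/2},\qquad\|V''_x\|_2^2\le R^{2-u}.
\]
Let $0<u'<u$, and let $Y$ be a union of at most $r^{-u'}$ balls of radius $r$. Take a function $0\le\phi\le1$ that is smooth at scale $r$, equals one on $Y$, and is supported within $r$ of $Y$. Let $\e'>0$ be small, and estimate $\int\phi\,(\lambda_x*\psi_R)$ as follows.
\begin{itemize}
\item The terms with $R>r^{-1-\e'}$ are negligible, by the smoothness of $\phi$.
\item The terms with $R<r^{-\e'}$, together with the smooth part, contribute $O(r^{2-u'-2\e'})$.
\item Each remaining term is $O\big(R^{-\eta/2}+R^{(2-u)/2}r^{(2-u')/2}\big)$.
\end{itemize}
Hence $\lambda_x(Y)\lesssim r^c$ for some $c>0$. Grouping the balls of a cover by dyadic radius, we see that $\lambda_x$ vanishes on sets of dimension less than $u'$. So $\dH\Theta(E)\ge s-\frac25b-(C+1)\e$. Let $\e\to0$, $s\to\min\{\dH\Theta,2+\gamma\}$ and $a\to\dH E$. \qed

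\section{Examples}\label{sec_5}
We first give examples at a single scale $\delta$. The set in Example \ref{ex_1} is a set of train tracks, as in \cite{Wolff99,GIOW}. Example \ref{ex_2} uses a Knapp tube, and Example \ref{ex_3} adapts the construction of Kaufman and Mattila \cite{KM}.

We use motions $\theta=(\omega,z)$ with $|\omega|<1/2$, and all sets are intersected with fixed bounded sets. Write $[h]_\delta=h\mathbb Z+[-\delta,\delta]$ and $v_\omega=(\cos\omega,\sin\omega)$. Let $L$ be a large constant. In each example, as $\delta\to0$:
\begin{itemize}
\item[(a)] $\Leb(\Theta_\delta(E_\delta))\lesssim1/L$, with a constant independent of $L$.
\item[(b)] Suitable multiples of Lebesgue measure on $\Theta_\delta$ are $s$-Frostman uniformly in $\delta$, and converge weakly to Lebesgue measure.
\item[(c)] Suitable multiples of Lebesgue measure on $E_\delta$ are $a$-Frostman uniformly in $\delta$. They converge weakly to Lebesgue measure in Example \ref{ex_1}, and to length on a prescribed line $x_2=y_0$ in Examples \ref{ex_2} and \ref{ex_3}.
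\end{itemize}
The weak convergence is clear from periodicity. It suffices to check the Frostman bounds at radii $r\ge\delta$. By the \emph{density} of a ball we mean its mass divided by its volume.

\begin{example}\label{ex_1}
Let $1<a<2$ and $s=(8-a)/3$. Put $N=\delta^{-(a-1)/2}$, $M=\delta^{-(2-a)/6}$ and $h=LM\delta$, so that $Nh\le\sqrt\delta$ for small $\delta$. Let $E_\delta=[h]_\delta\times[1/N]_{\sqrt\delta}$. Let $\Theta_\delta$ consist of the motions such that, for some integer $j$,
\[
\omega=j/M+t,\qquad|t|\le\sqrt\delta,\qquad t\in[Nh]_\delta,\qquad z\cdot v_{j/M}\in[h]_\delta.
\]
For $x\in E_\delta$ and $\theta\in\Theta_\delta$,
\[
\theta(x)\cdot v_{j/M}=x_1-x_2t+z\cdot v_{j/M}+O(\delta)\in h\mathbb Z+O(\delta).
\]
There are $O(M)$ values of $j$, so the union has area $\lesssim M\delta/h=1/L$.

Write $x_+=\max\{x,1\}$ and $r'=\max\{r,\sqrt\delta\}$. The densities of $r$-balls for $E_\delta$ and $\Theta_\delta$ are at most constant multiples of
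\[
\Big(\frac hr\Big)_+\Big(\frac1{Nr'}\Big)_+\qquad\text{and}\qquad\Big(\frac hr\Big)_+\Big(\frac{Nh}r\Big)_+\Big(\frac1{Mr'}\Big)_+.
\]
At $r=\delta$, $\sqrt\delta$ and $1$, these are $\lesssim_Lr^{a-2}$ and $\lesssim_Lr^{s-3}$ respectively. Between these radii their logarithms are convex in $\log r$. This gives (b) and (c).
\end{example}

\begin{example}\label{ex_2}
Let $a=1$, $s=5/2$ and $h=L\sqrt\delta$. Put $E_\delta=[h]_\delta\times[y_0-\sqrt\delta,y_0+\sqrt\delta]$. Let $\Theta_\delta$ consist of the motions such that, for some integer $j$,
\[
|\omega-j\sqrt\delta|\le\sqrt\delta/2,\qquad\theta(0,y_0)\cdot v_{j\sqrt\delta}\in[h]_\delta.
\]
Then
\[
\theta(x)\cdot v_{j\sqrt\delta}=x_1+\theta(0,y_0)\cdot v_{j\sqrt\delta}+O(\delta)\in h\mathbb Z+O(\delta).
\]
So the union has area $\lesssim\delta^{-1/2}\cdot\delta/h=1/L$. An $r$-ball has mass $\lesssim Lr$ for $E_\delta$, and density $\lesssim(h/r)_+\le Lr^{-1/2}$ for $\Theta_\delta$.
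\end{example}

\begin{example}\label{ex_3}
Let $0<a\le1/2$, $s=3-a$, $N=\delta^{-a}$ and $h=L\delta$. Put $E_\delta=[1/N]_\delta\times[y_0-\delta,y_0+\delta]$. Let $\Theta_\delta$ consist of the motions such that $\sin\omega\in[Nh]_\delta$ and the second coordinate of $\theta(0,y_0)$ lies in $[h]_\delta$.

The second coordinate of $\theta(x)$ then lies in $h\mathbb Z+O(\delta)$, which gives (a). An $r$-ball has mass $\lesssim\max\{r,1/N\}\le r^a$ for $E_\delta$, and density $\lesssim L(Nh/r)_+\le L^2r^{-a}$ for $\Theta_\delta$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm_examples}]
The case $1/2<a<1$ follows from the case $a=1$, so let $(a,s)$ be as in one of the examples. Write $I_t(\nu)=\iint|x-y|^{-t}d\nu\,d\nu$. If compactly supported measures converge weakly and are uniformly $a$-Frostman, then their energies $I_t$ converge for every $t<a$.

Let $\mu$ and $\lambda$ be probability measures with smooth densities, compactly supported in bounded open sets $A\subset\R^2$ and $\Omega\subset\{|\omega|<1/2\}$. Fix $\e>0$, finitely many exponents below $a$, and finitely many below $s$. We claim that there are measures $\mu'$ and $\lambda'$ of the same kind, whose energies with these exponents are larger by at most $\e$, and whose supports $E'$ and $\Theta'$ satisfy $\Leb(\Theta'(E'))<\e$.

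If $a>1$, multiply the densities by the measures of Example \ref{ex_1}, with $L$ large and then $\delta$ small. Then normalize and mollify slightly.

If $a\le1$, first replace $\mu$ by a fine Riemann sum in the variable $x_2$. These sums are uniformly $1$-Frostman, so the energies change little. The new measure is carried by finitely many horizontal lines, say $n$. Treat the lines one at a time, each with its own scale $\delta$. For the current line, use Example \ref{ex_2} or \ref{ex_3} to replace the part of the measure on that line and to refine $\lambda$, and then mollify $\lambda$ slightly. Choose $L$ so that the union arising from this part has area less than $\e/(2n)$. Later refinements only shrink the support of $\lambda$, apart from arbitrarily small mollifications. A final normalization and mollification prove the claim.

Now take $a_k\uparrow a$ and $s_k\uparrow s$. At the $k$th stage, apply the claim with $\e=2^{-k}$ and the first $k$ exponents. Then replace $A$ and $\Omega$ by small neighbourhoods $A_k$ and $\Omega_k$ of the new supports. We choose them with closures inside the previous open sets and with $\Leb(\overline{\Omega_k}(\overline{A_k}))<2^{-k}$.

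Put $E=\bigcap\overline{A_k}$ and $\Theta=\bigcap\overline{\Omega_k}$. Then $\Leb(\Theta(E))=0$. Weak limits of the measures are supported on $E$ and $\Theta$. By lower semicontinuity they have finite $a_k$-energy and finite $s_k$-energy, respectively, for every $k$. Hence $\dH E\ge a$ and $\dH\Theta\ge s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part $(i)$ follows from Theorems \ref{thm_A}, \ref{thm_main} and \ref{thm_examples}.

For $(ii)$, take a compact set $\Theta'\subset\Theta$ of almost the same dimension. The set $\{x:\Leb(\Theta'(x))=0\}$ is Borel, and it contains the set in question. Theorem \ref{thm_main} $(ii)$ bounds its dimension by $\max\{1,7-\frac52\dH\Theta'\}$. For sharpness, use Theorem \ref{thm_examples} with $a=1$, and pass to a Borel subset of $\Theta$ of the required dimension.
\end{proof}

\end{document}
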